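# A short proof of the Song–Xu theorem on rational functions with prescribed branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Xu determined when two arbitrary partitions of $d$, together with any number of partitions of the form $(m+1,1,\dots,1)$, are the branch data of a rational function on the sphere. We give a short constructive proof from one identity between cycles and one exchange argument on weighted forests. The only results quoted are Riemann's existence theorem and the Riemann–Hurwitz formula.

## 1. Introduction

Throughout, $a=(a_1,\dots,a_p)$ and $b=(b_1,\dots,b_q)$ are partitions of $d$, and
$$\delta=\gcd(a_1,\dots,a_p,b_1,\dots,b_q).$$

**Theorem** (Song–Xu [SX]). *Let $(m_1,\dots,m_l)$ be a partition of $p+q-2>0$. There is a rational function of degree $d$ on $\overline{\mathbb C}$ with branch data*
$$a,\quad b,\quad (m_1+1,1,\dots,1),\ \dots,\ (m_l+1,1,\dots,1)$$
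*if and only if $\max_i m_i<d/\delta$.*

As in [SX], we allow $a$ or $b$ to be $(1,\dots,1)$, in which case the corresponding point is unbranched.

### Previous results

The case $l=1$ is due to Boccara [Bo]; see also Zannier [Z]. Pakovich and Zvonkin [PZ] gave a short proof of that case using weighted trees. I know of two proofs for general $l$.

- **Song and Xu** [SX] reduce to $\delta=1$ and treat $l=1$ by an arithmetic contraction lemma. They handle $a=b=(1,\dots,1)$ separately and reduce the rest to $l=2$ and $l=3$. These two cases need a further induction, with several subcases according to how the cycles intersect.
- **Gendron and Tahar** [GT, Théorème 1.2(ii)] determine the possible residues of a differential on the sphere with simple poles and prescribed orders of zeros. Applied to $df/f$, this more general result gives the theorem, after a deformation separating the critical values. Their proof uses flat surfaces and the smoothing of differentials on nodal curves.

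Eremenko [E] obtains the statement about residues using the Song–Xu theorem as an input. Song, Xu and Ye [SXY] prove the analogue in positive genus and quote [SX] for genus zero. Recent work gives other proofs in special ranges: Wei [W] when the number of branch points exceeds the length of the shortest partition by at least two, and Ciliberto, Knutsen and Torelli [CKT] when every partition has the form $(e,1,\dots,1)$.

### What is new

The contribution is the proof. The tree method for $l=1$ needs a weighted tree with vertex weights $a$ and $b$, and such a tree exists only when $\sum m_i<d/\delta$. The remaining range is the one that requires the long case analysis in [SX].

The new observation is that **a tree is not needed: any weighted forest with more than $\max m_i$ edges suffices**, and a forest with the most edges has this property. The forest reduces the theorem to factoring a single permutation of its edges into cycles, which takes one short induction. The proof treats all $l$ and all $\delta$ together, and it does not assume Boccara's theorem.

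The tools have precedents. The exchange in Lemma 2 is the stitching argument of [PZ]. Identities like (1) below are classical in the study of products of two cycles; compare [Be]. The first case in the proof of Lemma 1 is a standard merging step, also used in [SXY].

## 2. Factoring a permutation into cycles

Permutations are multiplied from right to left. When we count the cycles of a permutation, we include its fixed points.

Let $x_1,\dots,x_k$ be letters and $U_1,V_1,\dots,U_k,V_k$ possibly empty words, with no letter repeated. Then
$$
(U_1x_1V_1)(U_2x_2V_2)\cdots(U_kx_kV_k)
=(U_1x_1\,U_2x_2\cdots U_kx_k)\,(x_kV_k\cdots x_2V_2\,x_1V_1).
\tag{1}
$$
Indeed, on the right side the last letter of $U_jx_jV_j$ goes first to $x_{j-1}$ (indices mod $k$), and then to the first letter of $U_jx_jV_j$. Every other letter of that word goes to the next one.

Taking all $V_j$ empty and multiplying on the right by $(x_1\cdots x_k)$ gives the familiar rule below.

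**Joining rule.** *If $x_1,\dots,x_k$ lie in distinct cycles of a permutation $\gamma$, then $\gamma\cdot(x_1\cdots x_k)$ is obtained from $\gamma$ by joining these $k$ cycles into one.*

**Lemma 1.** *Let $\pi$ be a permutation with $k$ cycles on a set $X$ of size $n$. Let $m_1,\dots,m_l$, with $l\ge1$, be positive integers less than $n$ whose sum is $n+k-2$. Then $\pi=\sigma_1\cdots\sigma_l$, where $\sigma_i$ is an $(m_i+1)$-cycle and $\langle\sigma_1,\dots,\sigma_l\rangle$ is transitive on $X$.*

*Proof.* We use induction on $l$. If $l=1$, then $n+k-2=m_1<n$ forces $k=1$, and we take $\sigma_1=\pi$. Now let $l\ge2$.

Suppose $m_l<k$. Let $\sigma_l$ be a cycle through $m_l+1$ points lying in distinct cycles of $\pi$. By the joining rule, $\pi\sigma_l^{-1}$ has $k-m_l$ cycles. Since $m_1+\dots+m_{l-1}=n+(k-m_l)-2$, the induction hypothesis applies to $\pi\sigma_l^{-1}$ and finishes this case.

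Suppose $m_l\ge k$. Since $0<m_l+1-k\le n-k$, we can write the $k$ cycles of $\pi$ as $(U_jx_jV_j)$ so that the words $V_j$ have total length $m_l+1-k$. Then (1) reads $\pi=\pi'\sigma_l$, where $\sigma_l$ is an $(m_l+1)$-cycle and $\pi'$ is a cycle of length
$$n-(m_l+1-k)=m_1+\dots+m_{l-1}+1.$$
So the induction hypothesis applies to $\pi'$ on its support $X'$. It gives $\pi'=\sigma_1\cdots\sigma_{l-1}$, with these factors generating a group transitive on $X'$. The support of $\sigma_l$ meets $X'$ and contains $X\setminus X'$, so $\langle\sigma_1,\dots,\sigma_l\rangle$ is transitive on $X$. ∎

## 3. A forest with many edges

An *$(a,b)$-forest* is a bipartite forest with $p$ black and $q$ white vertices and positive integer weights on its edges, such that the weights sum to $a_i$ at the $i$-th black vertex and to $b_j$ at the $j$-th white vertex. It has no isolated vertices, and its total weight is $d$.

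**Lemma 2.** *There is an $(a,b)$-forest with at least $\min(p+q-1,\ d/\delta)$ edges.*

*Proof.* First, an $(a,b)$-forest exists. Cut $[0,d]$ into black intervals of lengths $a_i$, and also into white intervals of lengths $b_j$. Join a black and a white interval when their overlap has positive length, and use that length as the weight. Read from left to right, each edge brings in a new vertex, so there is no circuit.

Now take an $(a,b)$-forest with as many edges as possible. If it is connected, it has $p+q-1$ edges. Assume it is disconnected.

Suppose that edges $uv$ and $u'v'$ in different components, with $u,u'$ black, have weights $w<w'$. Delete $uv$, lower the weight of $u'v'$ to $w'-w$, and add edges $uv'$ and $u'v$ of weight $w$. The sum at each vertex is unchanged. No circuit appears, because after the deletion $u$, $v$ and the edge $u'v'$ lie in three different components. We have gained an edge, contradicting maximality.

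So any two edges in different components have equal weight. As there are at least two components, all edges have the same weight $w$. This $w$ divides every $a_i$ and $b_j$, so the number of edges is $d/w\ge d/\delta$. ∎

## 4. Proof of the theorem

We use Riemann's existence theorem in the following form (see [D, Chapter 4]).

> Let $g_1,\dots,g_r\in S_d$ have product $1$ and generate a transitive group, and let $y_1,\dots,y_r\in\overline{\mathbb C}$ be distinct. Then there are a compact connected Riemann surface $S$ and a holomorphic map $S\to\overline{\mathbb C}$ of degree $d$, unbranched outside the $y_j$, whose local degrees over $y_j$ are the cycle lengths of $g_j$.

**Necessity** (as in [SX]). Let $f$ realize the data. After a Möbius transformation of the target, $a$ lies over $0$ and $b$ lies over $\infty$. All zeros and poles of $f$ then have order divisible by $\delta$, so $f=h^\delta$ for a rational function $h$ of degree $d/\delta$. Wherever $f\ne0,\infty$, the functions $f$ and $h$ have the same local degree. Hence $m_i+1\le d/\delta$ for all $i$.

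**Sufficiency.** Take the forest given by Lemma 2. Let $X$ be its set of edges and put $n=|X|$. Each $m_i$ is less than both $p+q-1$ and $d/\delta$, so
$$m_i<n\quad\text{for all }i.\tag{2}$$
For each vertex $v$, let $c_v$ be a cycle through the edges at $v$, in any order. Define two permutations of $X$, each a product of disjoint cycles:
$$s=\prod_{v\text{ black}}c_v,\qquad t=\prod_{v\text{ white}}c_v.$$

*Step 1: factor $s^{-1}t$.* Build $s^{-1}t$ from the identity of $X$ by multiplying on the right by the factors $c_v^{\pm1}$, one vertex at a time. At every stage, edges in the same cycle of the partial product are connected to each other through vertices already used. Since a forest has no circuit, the edges at the next vertex $v$ lie in distinct cycles. By the joining rule, the number of cycles therefore drops by $\deg v-1$, where $\deg v$ is the number of edges at $v$. Thus $s^{-1}t$ has
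$$k=n-\sum_v(\deg v-1)=n-(2n-p-q)=p+q-n$$
cycles on $X$, and $\sum m_i=n+k-2$. By (2) and Lemma 1,
$$s^{-1}t=\sigma_1\cdots\sigma_l,\tag{3}$$
where $\sigma_i$ is an $(m_i+1)$-cycle and $\langle\sigma_1,\dots,\sigma_l\rangle$ is transitive on $X$.

*Step 2: insert the weights.* Enlarge $X$ to a set $\Omega$ of size $d$, and let $s$, $t$ and the $\sigma_i$ fix the new points. As the weights sum to $d$, there is a permutation $\eta$ of $\Omega$ each of whose cycles contains exactly one $e\in X$ and has length equal to the weight of $e$.

By the joining rule, $\eta s$ has one cycle for each black vertex, of length equal to the sum of the weights at that vertex. So $\eta s$ has cycle type $a$. Likewise $\eta t$ has cycle type $b$. By (3),
$$(\eta s)\,\sigma_1\cdots\sigma_l\,(\eta t)^{-1}=1.$$
These $l+2$ permutations generate a transitive group on $\Omega$, because $\langle\sigma_1,\dots,\sigma_l\rangle$ is transitive on $X$ and every cycle of $\eta s$ meets $X$.

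Riemann's existence theorem now gives a map $f:S\to\overline{\mathbb C}$ with the required branch data. By the Riemann–Hurwitz formula,
$$2g(S)-2=-2d+(d-p)+(d-q)+\sum_i m_i=-2.$$
Hence $S\cong\overline{\mathbb C}$ and $f$ is a rational function. ∎

## 5. An example

Take $a=(6,2,2)$, $b=(4,2,2,2)$ and $(m_1,m_2)=(2,3)$. Here $d/\delta=5=m_1+m_2$, so no weighted tree exists.

Call the black vertices $u_i$ and the white vertices $v_j$. The interval construction followed by one exchange gives the five edges
$$u_1v_1,\quad u_1v_2,\quad u_1v_3,\quad u_2v_1,\quad u_3v_4,$$
all of weight $2$. Number them $1,\dots,5$ and take $s=(3\,2\,1)$ and $t=(1\,4)$. Identity (1) gives
$$s^{-1}t=(1\,4\,2\,3)(5)=(1\,4\,5)\,(5\,4\,2\,3)=\sigma_1\sigma_2.$$
With $\eta=(1\,1')(2\,2')\cdots(5\,5')$ we obtain
$$\eta s=(1\,3'\,3\,2'\,2\,1')(4\,4')(5\,5'),\qquad \eta t=(1\,4'\,4\,1')(2\,2')(3\,3')(5\,5'),$$
which have cycle types $a$ and $b$.
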